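\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\newcommand{\E}{\mathbb E}

\title{The speed of the broken Brownian ratchet\\ from its local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The broken Brownian ratchet describes a protein diffusing through a
  nanopore, reflected at molecules which bind at rate $\gamma$ and dissociate
  at rate $\delta$. Depperschmidt, Ketterer and Pfaffelhuber bounded its speed
  (Model~I) and expressed the speed of a Markovian approximation (Model~II)
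  through a system of differential equations. We give short proofs of both
  theorems. For Model~I, the local time at the reflection boundary is
  essentially a maximum over chains of molecules, hence superadditive. For
  Model~II, the law of large numbers follows from It\^o's formula for one
  explicit function. The proofs also show that the speed of Model~I exists,
  that the speed of Model~II has a closed form, and that the differential
  equations have a unique admissible solution.
\end{abstract}

\section{Introduction}

Many proteins must cross a membrane before they can do their work. They pass
through a narrow pore, in which thermal motion pushes them forwards and
backwards alike. A preferred direction arises if molecules on the far side
attach to the protein and keep it from sliding back. \cite{Matlack} found such
a mechanism in the endoplasmic reticulum, where the ratcheting molecule is BiP.

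\medskip
Mathematical models of this effect go back to \cite{SPO} and \cite{POO}.
Velocities for irreversible binding were computed by \cite{DCA} and \cite{KM}.
\cite{DP} proved a law of large numbers for a continuous model without
dissociation, in which the speed is given by the Airy function, and \cite{DG}
added a drift. Dissociation was brought into this model by \cite{DKP}, cited
below as DKP. Their Model~I keeps track of all bound molecules. Their Model~II
remembers only the one closest to the pore.

DKP obtain a positive lower bound for the speed of Model~I by thinning the
molecules until renewal times appear, and then estimating moments of the renewal
cycles. For Model~II they compute the Green function of a killed Brownian
motion, show by tightness and coupling that the Markov chain at jump times has a
unique equilibrium, and derive differential equations from its density. The law
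of large numbers then comes from regeneration and a ratio limit theorem.

\medskip
Our aim is to prove both theorems without these constructions. The position of
the protein is a Brownian motion plus a local time, so only the growth of the
local time matters. In Model~I we read it off from a pathwise formula
(Lemma~\ref{L:chain}). In Model~II we exhibit a bounded function which the
generator maps to a constant (Lemma~\ref{L:f}). No result of the papers above is
used. We also obtain the existence of the speed in Model~I, which DKP left open,
and the uniqueness for their differential equations, which they conjectured.

Both methods are classical. Lemma~\ref{L:chain} iterates Skorokhod's formula for
the local time, and its maximum resembles last-passage percolation on the line
as in \cite{FMS}. Solving a Poisson equation to find the growth rate of a
boundary local time is standard; see e.g.\ \cite{GW}. The shifted Airy function
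$\phi$ below already occurs in the Green function of DKP. What we add is the
chain formula for the ratchet, and the observation that $\phi$ yields explicit
solutions of both the Poisson equation and the system of DKP.

\section{The model}

Fix $\gamma>0$, $\delta\ge0$ and $x_0\ge0$, and let $W$ be a standard Brownian
motion. In both models, $X_t$ is the length of protein that has passed the pore
by time $t$. It is reflected at a right-continuous, piecewise constant boundary
$R_t$ with $R_0=0$. That is,
\begin{equation}\label{eq:X}
  X_t=x_0+W_t+L_t,\qquad H_t:=X_t-R_t\ge0,
\end{equation}
where the \emph{local time} $L$ is continuous and non-decreasing, starts in $0$,
and increases only when $H=0$. The models differ in the way $R$ jumps.

\begin{definition}[Broken Brownian ratchet, Model~I]
  Let $\nu_\delta$ be the exponential law with rate $\delta$, and $\nu_0$ the
  point mass at $\infty$. Let $\mathcal N$ be a Poisson process on
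  $(0,\infty)^2\times(0,\infty]$ with intensity
  $\gamma\,d\tau\,dy\,\nu_\delta(dz)$, and let $z_0$ have law $\nu_\delta$, with
  $W,\mathcal N,z_0$ independent. A point $(\tau,y,z)\in\mathcal N$ is a
  \emph{molecule} which occupies the site $X_\tau-y$ during $[\tau,\tau+z)$. An
  initial molecule occupies the site $0$ during $[0,z_0)$. The boundary $R_t$ is
  the highest site occupied at time $t$, and the molecule there is called
  \emph{active}.
\end{definition}

\begin{remark}[Construction]\label{R:constr}
  DKP record the binding site $r=X_\tau-y$ in place of $y$, and reflect by
  taking absolute values. Neither choice affects the law of $(X,R)$: a
  predictable shift of the spatial coordinate preserves the Poisson law, and the
  two kinds of reflection agree in law by L\'evy's theorem.

  The process is built from one jump of $R$ to the next, and these jumps do not
  accumulate. Indeed, $R$ jumps down at rate $\delta$, so only finitely often in
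  bounded time. Between two such jumps, $H$ grows by at most the oscillation of
  $W$, so the rate $\gamma H$ of upward jumps stays bounded.
\end{remark}

\begin{theorem}[Speed, Model~I]\label{T:I}
  In Model~I, the quantities
  \[
    \underline a_{\gamma,\delta}:=\liminf_{t\to\infty}\frac{X_t}{t},\qquad
    \overline a_{\gamma,\delta}:=\limsup_{t\to\infty}\frac{X_t}{t}
  \]
  are almost surely constant and do not depend on $x_0$.
  \begin{enumerate}
  \item[(i)] There are $c=c(\gamma,\delta)>0$ and $C=C(\gamma)<\infty$ with
    $c\le\underline a_{\gamma,\delta}\le\overline a_{\gamma,\delta}\le C$.
  \item[(ii)] We have
    $\underline a_{\gamma,\delta}=\gamma^{1/3}\,\underline a_{1,\delta/\gamma^{2/3}}$
    and
    $\overline a_{\gamma,\delta}=\gamma^{1/3}\,\overline a_{1,\delta/\gamma^{2/3}}$.
  \item[(iii)] We have $\underline a_{\gamma,\delta}=\overline a_{\gamma,\delta}$.
  \end{enumerate}
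\end{theorem}

Parts (i) and (ii) are Theorem~1 of DKP. In the second model, the molecules
below the active one are replaced at each dissociation by a fresh Poisson
configuration with mean spacing
\[
  \mu:=\delta/\gamma .
\]

\begin{definition}[Broken Brownian ratchet, Model~II]
  At rate $\gamma H_{t-}$, the boundary $R$ jumps to a uniformly chosen point of
  $[R_{t-},X_t]$. At rate $\delta$, it jumps down by an independent exponential
  amount with mean $\mu$.
\end{definition}

Jumps do not accumulate, for the reason given in Remark~\ref{R:constr}. For
$\delta=0$ the two models coincide.

We need the following facts on Airy functions \citep[Section~10.4]{AS}. The
solutions of $w''(x)=xw(x)$ are spanned by $\Ai$ and $\Bi$. On $[0,\infty)$ we
have $\Ai>0$ and $\Ai'<0$. As $x\to\infty$, both $\Ai$ and $\Ai'$ tend to $0$
faster than exponentially, while $\Bi\to\infty$. For $h\ge0$ put
\begin{equation}\label{eq:phi}
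  \phi(h):=\Ai\big((2\gamma)^{1/3}(h+\mu)\big),\qquad\text{so that}\qquad
  \phi''(h)=2\gamma(h+\mu)\phi(h).
\end{equation}

\begin{theorem}[Speed, Model~II]\label{T:II}
  In Model~II, almost surely,
  \begin{equation}\label{eq:v}
    \lim_{t\to\infty}\frac{X_t}{t}=v_{\gamma,\delta}
    :=\frac{-\phi'(0)}{2\big(\phi(0)-\mu\phi'(0)\big)} .
  \end{equation}
  Moreover, the system
  \begin{equation}\label{eq:sys}
    A''(h)=-2\delta B(h)+2\gamma hA(h),\qquad
    \delta\big(A'(h)+B'(h)\big)=-\gamma B(h)
  \end{equation}
  has exactly one solution on $[0,\infty)$ with $A(0)=1/2$, $B(0)=0$ and
  $A(h)\to0$ as $h\to\infty$. For this solution, $A$ is strictly decreasing and
  \[
    v_{\gamma,\delta}=-\frac{A'(0)}{2A(0)} .
  \]
\end{theorem}

\begin{remark}[Comparison and special cases]
  Theorem~2 of DKP states that $X_t/t\to-A'(0)/(2A(0))$ for some solution with
  these properties. We have multiplied their second equation by $\delta$ to
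  include $\delta=0$. With $\rho:=2^{1/3}\delta/\gamma^{2/3}$, formula
  \eqref{eq:v} reads
  \[
    v_{\gamma,\delta}=\frac{(\gamma/4)^{1/3}}{\rho-\Ai(\rho)/\Ai'(\rho)} .
  \]
  For $\delta=0$ this is $\frac{\Gamma(2/3)}{\Gamma(1/3)}(3\gamma/4)^{1/3}$, the
  speed found by \cite{DP}.
\end{remark}

\section{Proofs: Model~I}

In Section~\ref{S:chain} we express the local time through $W$ and $\mathcal N$
alone. Theorem~\ref{T:I} is deduced in Section~\ref{S:proofI}. Its upper bound
uses the case $\delta=0$ of \eqref{eq:v}, whose proof does not rely on the
present section.

\subsection{Chains of molecules}\label{S:chain}

\begin{definition}[Chains]
  A \emph{chain} in $[s,t]$ consists of $n\ge0$ molecules
  $(\tau_k,y_k,z_k)\in\mathcal N$ and times $u_k\le\tau_k+z_k$ with
  \[
    s\le\tau_1<u_1\le\tau_2<u_2\le\dots\le\tau_n<u_n\le t .
  \]
  Its \emph{weight} is $\sum_{k=1}^n(W_{\tau_k}-W_{u_k}-y_k)$. Let
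  $\Lambda_{s,t}\ge0$ be the supremum of the weights of all chains in $[s,t]$.
\end{definition}

Rational $u_k$ suffice in the supremum, so $\Lambda_{s,t}$ is measurable. It
depends only on the increments of $W$ in $[s,t]$ and on the molecules with
$\tau\in[s,t)$. Since chains can be concatenated,
\begin{equation}\label{eq:super}
  \Lambda_{r,t}\ge\Lambda_{r,s}+\Lambda_{s,t},\qquad r\le s\le t .
\end{equation}

\begin{lemma}[Local time and chains]\label{L:chain}
  Almost surely, for all $t\ge0$,
  \[
    \Lambda_{0,t}\le L_t\le\Lambda_{0,t}+\max_{u\le t}|W_u| .
  \]
\end{lemma}

\begin{proof}
  A molecule $(\tau,y,z)$ forces $X_u\ge X_\tau-y$ for $\tau\le u\le\tau+z$,
  where the right endpoint is included by continuity. By \eqref{eq:X}, this
  means
  \begin{equation}\label{eq:step}
    L_u-L_\tau\ge W_\tau-W_u-y ,
  \end{equation}
  with equality if $X_u$ is the site of the molecule. Summing along a chain
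  gives the first inequality, because $L$ is non-decreasing.

  For the second inequality we go backwards in time. If $L_t=0$, we stop.
  Otherwise let $u\in(0,t]$ be the first time at which $L_u=L_t$. Then $L$
  increases in every left neighbourhood of $u$, so $X_u=R_{u-}$. Thus $X_u$ is
  the site of the molecule which is active just before $u$. If this is the
  initial molecule, then $L_t=-x_0-W_u\le|W_u|$, and we stop. If it is
  $(\tau,y,z)\in\mathcal N$, then $\tau<u\le\tau+z$ and equality holds in
  \eqref{eq:step}, that is,
  \[
    L_t=L_\tau+(W_\tau-W_u-y).
  \]
  In this case we repeat the argument with $\tau$ in place of $t$.

  The binding times met in this way decrease strictly, and only finitely many
  molecules have been active before $t$. Hence the procedure stops. It writes
  $L_t$ as the weight of a chain in $[0,t]$ plus a term which is at most
  $\max_{u\le t}|W_u|$.
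\end{proof}

\subsection{Proof of Theorem~\ref{T:I}}\label{S:proofI}

Let $\theta$ be the shift of $\mathcal N$ and of the increments of $W$ by one
unit of time. It is measure preserving and ergodic, since disjoint unit
intervals carry independent and identically distributed data.

\medskip\noindent\textbf{Step 1: Reduction to chains.}
We have $\max_{u\le t}|W_u|=o(t)$ almost surely, so Lemma~\ref{L:chain} gives
$X_t=\Lambda_{0,t}+o(t)$. As $\Lambda_{0,t}$ is non-decreasing in $t$,
\[
  \underline a_{\gamma,\delta}=\liminf_{n\to\infty}\frac{\Lambda_{0,n}}n,\qquad
  \overline a_{\gamma,\delta}=\limsup_{n\to\infty}\frac{\Lambda_{0,n}}n .
\]
The right-hand sides do not involve $x_0$. If $a$ denotes either of them, then
$\Lambda_{0,n}\ge\Lambda_{1,n}$ shows that $a\ge a\circ\theta$. Both sides have
the same law, so $a=a\circ\theta$ almost surely, and $a$ is constant by
ergodicity.

\medskip\noindent\textbf{Step 2: Bounds.}
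For $m\ge1$, the variables $\Lambda_{km,(k+1)m}$, $k\ge0$, are non-negative,
independent and identically distributed. By \eqref{eq:super} and the strong law
of large numbers,
\begin{equation}\label{eq:low}
  \underline a_{\gamma,\delta}\ge\E[\Lambda_{0,m}]/m .
\end{equation}
With positive probability there is a molecule with $\tau<1/2$, $y<1$, $z>1$ and
$W_\tau-W_1>1$. Hence $c:=\E[\Lambda_{0,1}]>0$.

Replacing all lifetimes $z$ by $\infty$ enlarges the set of chains and produces
the Poisson process for $\delta=0$. There the two models coincide, so
\eqref{eq:v} gives
$\overline a_{\gamma,\delta}\le\overline a_{\gamma,0}=v_{\gamma,0}=:C$. This
proves (i).

\medskip\noindent\textbf{Step 3: Scaling.}
Multiply all times by $\gamma^{2/3}$ and all lengths by $\gamma^{1/3}$. Then $W$
becomes another standard Brownian motion, and $\mathcal N$ becomes the Poisson
process with parameters $(1,\delta/\gamma^{2/3})$. Chains are mapped to chains,
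and weights are multiplied by $\gamma^{1/3}$. So the ratio $\Lambda_{0,t}/t$ is
multiplied by $\gamma^{-1/3}$, which proves (ii).

\medskip\noindent\textbf{Step 4: Existence of the speed.}
This step is needed only for the additional claim (iii). The theorem of
\cite{Kingman} states: if $\theta$ is measure preserving and
$g_{m+n}\ge g_m+g_n\circ\theta^m$ for integrable $g_n$ with
$\sup_n\E[g_n]/n<\infty$, then $g_n/n$ converges almost surely. It applies to
$g_n=\Lambda_{0,n}$ by \eqref{eq:super}, since $0\le\E[\Lambda_{0,n}]\le Cn$ by
\eqref{eq:low} and (i).\qed

\section{Proofs: Model~II}

We solve a Poisson equation in Section~\ref{S:poisson} and the system
\eqref{eq:sys} in Section~\ref{S:ode}. Section~\ref{S:proofII} then completes
the proof with It\^o's formula.

\subsection{A Poisson equation}\label{S:poisson}

The gap $H$ moves as a Brownian motion reflected at $0$. It jumps to a uniform
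point of $[0,H]$ at rate $\gamma H$, and at rate $\delta$ it increases by an
exponential variable $\xi$ with mean $\mu$. Away from $0$, its generator is
therefore
\[
  \mathcal Gf(h)=\tfrac12f''(h)+\gamma\int_0^h\big(f(y)-f(h)\big)\,dy
  +\delta\big(\E[f(h+\xi)]-f(h)\big).
\]

\begin{lemma}[Explicit solution]\label{L:f}
  Let $F(h):=\int_h^\infty\phi(y)\,dy$ and $f:=F+\mu\phi$. Then
  \[
    \mathcal Gf(h)=-\tfrac12\phi'(0)\qquad\text{for all }h\ge0 .
  \]
\end{lemma}

\begin{proof}
  We compute the three terms of $\mathcal Gf$, using $f'=\mu\phi'-\phi$,
  $\gamma\mu=\delta$ and \eqref{eq:phi}. First,
  \begin{equation}\label{eq:t1}
    \tfrac12f''(h)=\delta(h+\mu)\phi(h)-\tfrac12\phi'(h).
  \end{equation}
  Second, two integrations by parts give
  \begin{equation}\label{eq:t2}
    \begin{aligned}
      \gamma\int_0^h\big(f(y)-f(h)\big)\,dy
      &=\gamma\int_0^hy\big(\phi(y)-\mu\phi'(y)\big)\,dy\\
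      &=\int_0^h\gamma(y+\mu)\phi(y)\,dy-\delta h\phi(h)\\
      &=\tfrac12\phi'(h)-\tfrac12\phi'(0)-\delta h\phi(h).
    \end{aligned}
  \end{equation}
  Third, $f=F-\mu F'$, so for $\delta>0$ we have
  $\E[f(h+\xi)]=-\int_0^\infty\frac{d}{dy}\big(e^{-y/\mu}F(h+y)\big)\,dy=F(h)$.
  Hence
  \begin{equation}\label{eq:t3}
    \delta\big(\E[f(h+\xi)]-f(h)\big)=-\delta\mu\phi(h),
  \end{equation}
  which is trivially true for $\delta=0$ as well. The right-hand sides of
  \eqref{eq:t1}--\eqref{eq:t3} add up to $-\tfrac12\phi'(0)$.
\end{proof}

\subsection{The differential equations}\label{S:ode}

\begin{proposition}[Solution of the system]\label{P:ode}
  The system \eqref{eq:sys} has exactly one solution with $A(0)=1/2$, $B(0)=0$
  and $A(h)\to0$ as $h\to\infty$. It satisfies $A'<0$ and
  $A'(0)=-v_{\gamma,\delta}$.
\end{proposition}

\begin{proof}
  For $\delta=0$, the system says that $B=0$ and $A''=2\gamma hA$. Thus
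  $A=\phi/(2\phi(0))$, and the claim follows.

  Let $\delta>0$. All solutions are smooth, and the first equation just defines
  $B=(2\gamma hA-A'')/(2\delta)$. Put $g:=A+\mu A'$. Substituting for $B$ gives
  \[
    2\delta\,(B+\mu A'+\mu B')=2\gamma(h+\mu)g-g'' .
  \]
  So the second equation holds if and only if $g$ solves the differential
  equation in \eqref{eq:phi}. Given $A(0)=1/2$, we recover $A$ from $g$ by
  \begin{equation}\label{eq:A}
    A(h)=\frac12e^{-h/\mu}+\frac1\mu\int_0^he^{-(h-y)/\mu}g(y)\,dy .
  \end{equation}
  If $g$ is a multiple of $\phi$, then $g\to0$ and hence $A\to0$. Every other
  solution $g$ has a $\Bi$-component and tends to $+\infty$ or $-\infty$, and
  then so does $A$. Therefore $A\to0$ if and only if $g=\kappa\phi$ for a
  constant $\kappa$.

  The condition $B(0)=0$ means $A''(0)=0$, that is, $g'(0)=A'(0)$. Since
  $g(0)=\frac12+\mu A'(0)$, it is equivalent to $g(0)-\mu g'(0)=\frac12$. This
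  holds for exactly one $\kappa$, namely
  \[
    \kappa=\frac1{2\big(\phi(0)-\mu\phi'(0)\big)}>0 ,
  \]
  which proves existence and uniqueness. Finally,
  $A'(0)=\kappa\phi'(0)=-v_{\gamma,\delta}<0$ and
  $(e^{h/\mu}A')'=e^{h/\mu}\kappa\phi'/\mu<0$, so $A'<0$ on $[0,\infty)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:II}}\label{S:proofII}

By Proposition~\ref{P:ode}, only \eqref{eq:v} remains to be shown. The function
$f$ from Lemma~\ref{L:f} is smooth, positive, decreasing and square integrable,
and $f'$ is bounded. Between jumps we have $dH=dW+dL$, and $L$ increases only
when $H=0$. It\^o's formula therefore gives
\[
  f(H_t)=f(x_0)+f'(0)L_t+\int_0^t\mathcal Gf(H_s)\,ds+M_t ,
\]
where the local martingale $M$ is the sum of $\int_0^tf'(H_s)\,dW_s$ and the
compensated jumps of $f(H)$. By Lemma~\ref{L:f}, this is the identity
\begin{equation}\label{eq:key}
  \big(\phi(0)-\mu\phi'(0)\big)L_t=-\tfrac12\phi'(0)\,t+M_t+f(x_0)-f(H_t).
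\end{equation}
When $H_t=h$, the predictable quadratic variation of $M$ grows at rate
\begin{multline*}
  f'(h)^2+\gamma\int_0^h\big(f(y)-f(h)\big)^2dy
  +\delta\,\E\big[(f(h+\xi)-f(h))^2\big]\\
  \le\|f'\|_\infty^2+\gamma\int_0^\infty f(y)^2\,dy+\delta f(0)^2=:K<\infty .
\end{multline*}
So $M$ is a martingale with $\E[M_t^2]\le Kt$. By Doob's inequality,
$\sum_n4^{-n}\sup_{t\le2^n}M_t^2$ has finite expectation, and hence
$M_t/t\to0$ almost surely. Since $f$ is bounded, dividing \eqref{eq:key} by $t$
shows that $L_t/t\to v_{\gamma,\delta}$ almost surely. Together with
\eqref{eq:X} and $W_t/t\to0$, this proves \eqref{eq:v}.\qed

\begin{thebibliography}{99}

\bibitem[Abramowitz and Stegun(1972)]{AS}
M.~Abramowitz and I.~A. Stegun (1972).
\emph{Handbook of Mathematical Functions}. Dover, New York.

\bibitem[Depperschmidt and G\"otz(2013)]{DG}
A.~Depperschmidt and S.~G\"otz (2013).
Asymptotic properties of certain diffusion ratchets with locally negative drift.
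\emph{ALEA} 10, 157--190.

\bibitem[Depperschmidt, Ketterer and Pfaffelhuber(2011)]{DKP}
A.~Depperschmidt, N.~Ketterer and P.~Pfaffelhuber (2011).
Realistic extensions of a Brownian ratchet for protein translocation.
arXiv:1107.5219. Published as: A Brownian ratchet for protein translocation
including dissociation of ratcheting sites, \emph{J. Math. Biol.} 66 (2013),
505--534. Our references are to the arXiv version.

\bibitem[Depperschmidt and Pfaffelhuber(2010)]{DP}
A.~Depperschmidt and P.~Pfaffelhuber (2010).
Asymptotics of a Brownian ratchet for protein translocation.
\emph{Stochastic Process. Appl.} 120, 901--925.

\bibitem[D'Orsogna et~al.(2007)]{DCA}
M.~R. D'Orsogna, T.~Chou and T.~Antal (2007).
Exact steady-state velocity of ratchets driven by random sequential adsorption.
\emph{J. Phys. A} 40, 5575--5584.

\bibitem[Foss et~al.(2011)]{FMS}
S.~Foss, J.~B. Martin and P.~Schmidt (2011).
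Long-range last-passage percolation on the line. arXiv:1104.2420.

\bibitem[Glynn and Wang(2013)]{GW}
P.~W. Glynn and R.~J. Wang (2013).
Central limit theorems and large deviations for additive functionals of
reflecting diffusion processes. arXiv:1307.1574.

\bibitem[Kingman(1968)]{Kingman}
J.~F.~C. Kingman (1968).
The ergodic theory of subadditive stochastic processes.
\emph{J. Roy. Statist. Soc. B} 30, 499--510.

\bibitem[Krapivsky and Mallick(2010)]{KM}
P.~L. Krapivsky and K.~Mallick (2010).
Fluctuations in polymer translocation. arXiv:1005.3626.

\bibitem[Matlack et~al.(1999)]{Matlack}
K.~E.~S. Matlack, B.~Misselwitz, K.~Plath and T.~A. Rapoport (1999).
BiP acts as a molecular ratchet during posttranslational transport of
prepro-$\alpha$ factor across the ER membrane. \emph{Cell} 97, 553--564.

\bibitem[Peskin et~al.(1993)]{POO}
C.~S. Peskin, G.~M. Odell and G.~F. Oster (1993).
Cellular motions and thermal fluctuations: the Brownian ratchet.
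\emph{Biophys. J.} 65, 316--324.

\bibitem[Simon et~al.(1992)]{SPO}
S.~M. Simon, C.~S. Peskin and G.~F. Oster (1992).
What drives the translocation of proteins?
\emph{Proc. Natl. Acad. Sci. USA} 89, 3770--3774.

\end{thebibliography}
\end{document}
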